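\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}
\newtheorem{lemm}{Lemma}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cR}{{\cal R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pf}{\noindent{\bf Proof} \ }
\newcommand{\epf}{\ $\Box$\vspace{2ex}}

\begin{document}

\begin{center}
{\large \bf Radial solutions and second eigenfunctions\\ for isotropic L\'evy processes in a ball}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
{\bf Summary} \ Let $L$ generate an isotropic unimodal L\'evy process, not compound Poisson, in a Euclidean, spherical or hyperbolic space of dimension $d\geq 2$. We prove that for any $f\in C^1(\bR)$, a bounded radial sign changing solution of the Dirichlet problem for $-Lu=f(u)$ in a ball has Morse index at least $d+1$. It follows that the second eigenfunctions of all these processes are antisymmetric, as conjectured by Ba\~nuelos and Kulczycki for stable processes. We also prove that for any increasing function of the Laplacian of polynomial growth, the eigenvalues of consecutive angular degrees strictly interlace.
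\end{quote}

\section{Introduction} \label{intro}

The Dirichlet eigenvalues of Brownian motion in a ball of $\bR^d$ are found by separating the radial variable from the angular one. They are given by zeros of Bessel functions, and the zeros of consecutive orders interlace. In particular, the second eigenspace is spanned by functions $x_ig(|x|)$, and so consists of antisymmetric functions. Aftalion and Pacella \cite{ap} found a nonlinear form of this fact: a radial sign changing solution of $-\Delta u=f(u)$ that vanishes on the boundary has Morse index at least $d+1$.

For a process with jumps, the radial equation is no longer an ordinary differential equation. Ba\~nuelos and Kulczycki conjectured that the second eigenfunctions remain antisymmetric for isotropic stable processes; see \cite{bk,dkk} for the conjecture and for low dimensions. This was proved by Fall, Feulefack, Temgoua and Weth \cite{fftw} and by Benedikt, Bobkov, Dhara and Girg \cite{bbdg}. Recently Kwa\'snicki and Wszo{\l}a \cite{kw} extended it to $\psi(-\Delta)$ in $\bR^d$ for complete Bernstein functions $\psi$, with an exception when $\psi$ is meromorphic off the origin. Their proof uses operator monotonicity, which characterizes that class of functions. The Morse index bound was proved in \cite{fftw} for $(-\Delta)^s$ when $s>1/2$, and when $s\leq 1/2$ under the extra condition
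\begin{equation}
\int_0^tf(t')\,dt'>\frac{d-2s}{2d}\,tf(t),\qquad t\neq 0. \label{extra}
\end{equation}
The authors of \cite{fftw} expected their approach to apply to more general nonlocal operators. The obstacle is that a sign changing solution may oscillate near the boundary. In \cite{fftw,bbdg} this is handled by fine boundary regularity and a Pohozaev identity, which are not available for a general jump kernel.

Here we prove the Morse index bound for every isotropic unimodal L\'evy process that is not compound Poisson, and for every $f\in C^1(\bR)$. The jump kernel need not be continuous, positive or of any prescribed order. The state space may be Euclidean, spherical or hyperbolic, of dimension $d\geq 2$. In particular, condition (\ref{extra}) is unnecessary.

Section~\ref{killed} collects the properties of the killed process that we need, mainly a maximum principle for odd functions.

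In section~\ref{deriv}, we show that on radial functions the Green operator commutes with differentiation up to a single term, which is a multiple of the derivative of the discounted mean exit time. This identity replaces boundary regularity. It also implies that radial solutions have bounded variation.

The Morse index bound is proved in section~\ref{morse} (Theorem~\ref{th2}). From it we deduce the antisymmetry of second eigenfunctions for all our processes (Theorem~\ref{th3}). An example shows that isotropy alone is not enough.

In section~\ref{symbol}, we assume that the symbol, rather than the jump kernel, is monotone. We then recover the full interlacing pattern of the Bessel zeros (Theorem~\ref{th4}). This covers all subordinate Brownian motions, and also operators of higher order that have no maximum principle.

\section{The killed process} \label{killed}

Let $X$ be the Euclidean space, the sphere or the hyperbolic space of dimension $d\geq 2$ and curvature $\kappa=0$, $1$ or $-1$, with distance $\rho$ and volume $dx$. Fix a point $o$. The isometries fixing $o$ form the group $K=O(d)$. In polar coordinates $(r,\theta)$ about $o$, with $\theta=(\theta_1,\ldots,\theta_d)\in S^{d-1}$, the metric is $dr^2+h(r)^2d\theta^2$, where $h(r)=r$, $\sin r$ or $\sinh r$. A $K$-invariant function is called radial and is identified with a function of $r$. Let $B=\{r<R\}$, where $R<\pi$ if $\kappa=1$. We write $\|\cdot\|$ for the sup norm and $C_0(B)$ for the continuous functions on $X$ that vanish off $B$.

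For $\phi\in C_c^\infty(X)$, let
\begin{equation}
L\phi(x)=a\Delta\phi(x)+\lim_{\delta\to 0}\int_{\rho(x,y)>\delta}[\phi(y)-\phi(x)]\,j(\rho(x,y))\,dy, \label{L}
\end{equation}
where $a\geq 0$, $j\geq 0$ and $\int\min(1,r^2)j(r)dx<\infty$. Until section~\ref{symbol} we assume that
\begin{equation}
j\ \mbox{is nonincreasing},\qquad\mbox{and}\qquad a>0\ \ \mbox{or}\ \ \int j(r)\,dx=\infty. \label{hyp}
\end{equation}
By Hunt's theorem (\cite{hunt}, \cite[chapter 2]{liao}), $L$ generates a Feller process $x_t$ whose semigroup $P_t$ is invariant under all isometries. In $\bR^d$ these are exactly the isotropic unimodal L\'evy processes that are not compound Poisson \cite{wat}. The operator $L$ maps $C_c^\infty(X)$ to $C^\infty(X)$ and commutes with Killing vector fields.
\vspace{2ex}

\noindent{\bf Example 1:} \ In $\bR^d$, taking $j(r)$ proportional to $r^{-d-2s}$ gives $(-\Delta)^s$ and its sums with $-a\Delta$. Truncated kernels are allowed, and so are kernels of order zero such as $r^{-d}1_{\{r<1\}}$.
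\vspace{2ex}

\noindent{\bf Example 2:} \ The heat kernel of $X$ decreases with the distance. Hence every subordinate Brownian motion in $X$ with an unbounded Laplace exponent satisfies (\ref{hyp}).
\vspace{2ex}

Any two points of $X$ are exchanged by a reflection. Therefore invariant kernels are symmetric and commute with each other. If $a>0$, then $P_t$ has the heat semigroup as a factor. Otherwise, for each $\delta>0$, it has as a factor the compound Poisson semigroup of the jumps longer than $\delta$, and the singular part of this factor has mass tending to $0$ with $\delta$. In both cases $P_t$ has a density for $t>0$.

Let $\zeta$ be the exit time of $x_t$ from $B$. The killed process has the Dirichlet form
\[\cE(v,v)=a\int|\nabla v|^2dx+\frac12\int\!\!\int[v(x)-v(y)]^2j(\rho(x,y))\,dx\,dy\]
on the closure $\cF$ of $C_c^\infty(B)$; see \cite[section 4.4]{fot}. Fix $k>0$, and put $A=k-L$,
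\[G\eta(x)=E_x\int_0^\zeta e^{-kt}\eta(x_t)\,dt,\qquad \tau=G1.\]
The kernel $G$ is symmetric and absolutely continuous, and it commutes with $K$. The function $\tau$ is positive in $B$.

For $v\in C_c(X)$ and an open set $\Omega$, we define $Av$ in $\Omega$ as the distribution $\phi\mapsto\int vA\phi\,dx$. Let $v_\eps(x)=\int s_\eps(\rho(x,y))v(y)dy$, where $s_\eps(\rho(x,\cdot))$ is a smooth probability density supported in the ball $B(x,\eps)$. Applying $A$ to $s_\eps(\rho(x,y))$ in either variable gives the same function of $\rho(x,y)$. Thus, if $Av\geq 0$ in $\Omega$, then $Av_\eps(x)\geq 0$ whenever the closed $\eps$-ball about $x$ lies in $\Omega$.

\begin{lemm} \label{le1}
The operator $G$ maps $L^\infty(B)$ compactly into $C_0(B)$. For bounded $\eta$, the function $G\eta$ is the only $v\in C_0(B)$ with $Av=\eta$ in $B$.
\end{lemm}

\pf The process is Feller and strong Feller. For $z\in\partial B$, isotropy gives $P_z(x_t\notin B)\to 1/2$ as $t\to 0$, so $z$ is regular for the complement of $B$ by the zero-one law. For such a process and such a set, $P_x(\zeta>t)$ belongs to $C_0(B)$ for each $t>0$ \cite{chung}. Hence $\tau\in C_0(B)$.

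Let $\|\eta\|\leq 1$ and $v=G\eta$, so that $|v|\leq\tau$. By the Markov property,
\[e^{-kt}P_tv(x)-v(x)=E_x[e^{-kt}v(x_t);\,\zeta\leq t]-E_x\int_0^{t\wedge\zeta}e^{-ks}\eta(x_s)\,ds.\]
We bound the first expectation by using the same identity for $\eta=1$. This gives
\[\|e^{-kt}P_tv-v\|\leq\|e^{-kt}P_t\tau-\tau\|+2t,\]
which tends to $0$ with $t$, uniformly in $\eta$. For fixed $t$ the functions $P_tv$ are equicontinuous, because $P_t$ has an invariant density. Compactness follows from the Arzel\`a--Ascoli theorem.

For $\phi\in C_c^\infty(B)$, Dynkin's formula gives $GA\phi=\phi$. So $AG\eta=\eta$ in $B$ by symmetry. Finally, suppose that $v\in C_0(B)$ satisfies $Av=0$ in $B$ and takes a negative value. For small $\eps$, the minimum points of $v_\eps$ lie in a fixed compact subset of $B$. At such a point $Lv_\eps\geq 0$, so $Av_\eps<0$, a contradiction. The same applies to $-v$. \epf

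The operator $G$ is also bounded on $L^1(B)$, so it is compact on $L^2(B)$ by interpolation \cite{kras}. Its eigenfunctions in $L^2(B)$ belong to $C_0(B)$. Indeed, every $L^2$ solution of $v=cGv$ annihilates $(I-cG)C_0(B)$. By the Fredholm alternative, the codimension of this range equals the dimension of the space of solutions in $C_0(B)$.

The next lemma is a version, for continuous distributional supersolutions, of the antisymmetric maximum principles of Jarohs and Weth \cite{jw}.

\begin{lemm} \label{le2}
Let $\sigma$ be a reflection of $X$, let $H$ be one of its two open half spaces, and let $\Omega\subset H$ be open. Suppose that $v\in C_c(X)$ satisfies $v\circ\sigma=-v$, $Av\geq 0$ in $\Omega$, and $v\geq 0$ on $H\setminus\Omega$. Then $v\geq 0$ on $H$. If $\Omega$ is connected, then either $v>0$ in $\Omega$ or $v=0$ in $\Omega$.
\end{lemm}

\pf Suppose that $v$ takes a negative value in $H$. For small $\eps$, the function $w=v_\eps$ has a negative minimum over $H$, at a point $x$ lying in a fixed compact subset of $\Omega$. Write $j=j(\rho(x,y))$ and $j^\sigma=j(\rho(x,\sigma y))$. Then $j\geq j^\sigma$ for $y\in H$. Since $w\circ\sigma=-w$,
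\[Lw(x)=a\Delta w(x)+\lim_{\delta\to 0}\int_{H\setminus B(x,\delta)}[w(y)-w(x)](j-j^\sigma)\,dy-2w(x)\int_Hj^\sigma dy\geq 0.\]
Thus $Aw(x)<0$, a contradiction.

Now let $v(x_0)=0$ with $x_0\in\Omega$, and choose $\delta$ with $B(x_0,5\delta)\subset\Omega$. Let $J$ be the integral operator with the nonincreasing kernel $\min(j,j(\delta))$, and let $c$ be the total mass of this kernel. Then $L=L'+J-c$, where $L'$ has the form (\ref{L}) and no jumps longer than $\delta$. By (\ref{hyp}), $L'\neq 0$. Pairing $y$ with $\sigma y$ shows that $Jv\geq 0$ on $H$. Hence
\[(k+c-L')v=Av+Jv\geq 0\quad\mbox{in }\Omega.\]
Let $x_t'$ be the process generated by $L'$, started at a point $z$ with $\rho(x_0,z)\leq 2\delta$, and let $\zeta'$ be its exit time from $B(z,\delta)$. Apply Dynkin's formula to $v_\eps$ and let $\eps\to 0$. We get
\[v(z)\geq E_z[e^{-(k+c)\zeta'}v(x'_{\zeta'});\,\zeta'<\infty]=\int v\,d\nu_z.\]
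The measure $\nu_z$ defined by this equality is nonzero, because a nonconstant isotropic process leaves small balls. It is carried by $\{\delta\leq\rho(z,\cdot)\leq 2\delta\}$, where $v\geq 0$. By invariance, its support contains the sphere about $z$ of some radius $s\in[\delta,2\delta]$ that does not depend on $z$.

So if $v(z)=0$, then $v$ vanishes on that sphere. Apply this first to $z=x_0$, and then to all $z$ with $\rho(x_0,z)=s$. Since $d\geq 2$, the spheres obtained in the second step cover $B(x_0,s)$. The zero set of $v$ in $\Omega$ is therefore open as well as closed. \epf

From now on, a function is called odd if it changes sign under the reflection $\theta_1\mapsto-\theta_1$. Put $B_+=B\cap\{\theta_1>0\}$. By Lemmas \ref{le1} and \ref{le2}, for bounded odd $\eta$,
\begin{equation}
\eta\geq 0\ \mbox{on }B_+\ \mbox{and}\ \int_{B_+}\eta\,dx>0\quad\Longrightarrow\quad G\eta>0\ \mbox{everywhere on }B_+. \label{pos}
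\end{equation}

Lemma~\ref{le2} also shows that $\tau$ is nonincreasing in $r$. Let $x,y\in B$ with $r(x)<r(y)$, let $\sigma$ exchange $x$ and $y$, and let $H$ be the half space containing $x$. Then $o\in H$, so $\Omega=H\cap\sigma B$ is contained in $B$. The function $v=\tau-\tau\circ\sigma$ satisfies $Av=0$ in $\Omega$ and $v=\tau\geq 0$ on $H\setminus\Omega$. Thus $\tau(x)\geq\tau(y)$.

\section{Derivative of a radial potential} \label{deriv}

Let $Z$ be the Killing field of translations along the geodesic through $o$ in the first coordinate direction. In $\bR^d$ it is $\partial_1$. In the usual models of the sphere and the hyperbolic space in $\bR^{1+d}$ it is $x_0\partial_1-\kappa x_1\partial_0$. In all cases $Z$ is divergence free, and
\[Zg=g'(r)\theta_1\qquad\mbox{for smooth radial }g.\]

Let $\cR$ be the space of continuous radial functions on $\overline B$. For $g\in\cR$, let $N(g)\in[0,\infty]$ be the total variation of the distribution $Zg$ in the open ball $B$. It is a constant multiple of $\int_{(0,R)}h^{d-1}|dg|$, and when it is finite, $Zg$ is the measure $\theta_1h(r)^{d-1}dg(r)\,d\theta$. The point $o$ contributes nothing, since $g$ is bounded and $d\geq 2$.

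The functional $N$ is lower semicontinuous under uniform convergence. If $N(g)<\infty$, then $g$ is a uniform limit of smooth radial functions $g_n$ with $\limsup N(g_n)\leq N(g)$: make $g$ constant near $r=0$ and for $r\geq R$, and mollify in $r$. Since $\tau$ is bounded and monotone, $N(\tau)<\infty$. The integral of $\eta$ against a measure $m$ will be written $m(\eta)$.

\begin{theo} \label{th1}
For every $\eps>0$ there is a constant $C_\eps$ such that
\begin{equation}
N(Gg)\leq\eps N(g)+C_\eps\|g\|,\qquad g\in\cR. \label{ly}
\end{equation}
Moreover, if $N(g)<\infty$, then there is a real number $b$ such that for all bounded Borel functions $\eta$ on $B$,
\begin{equation}
(ZGg)(\eta)=(Zg)(G\eta)+b\,(Z\tau)(\eta). \label{inter}
\end{equation}
\end{theo}

\pf First let $g$ be smooth. The operator
\begin{equation}
\Pi v(r,\theta)=d\int_Kk_{11}\,v(r,k\theta)\,dk, \label{Pi}
\end{equation}
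where $dk$ is the normalized Haar measure, is the orthogonal projection onto the functions of the form $\gamma(r)\theta_1$. It commutes with $G$. So by Lemma~\ref{le1}, $G(Zg)=\gamma(r)\theta_1$ with $\gamma$ continuous and $\gamma(0)=\gamma(R)=0$. Put $w(r)=-\int_r^R\gamma(s)ds$ for $r\leq R$, and $w=0$ off $B$. Then $w\in C_0(B)$ is of class $C^1$ and $Zw=G(Zg)$. For $\phi\in C_c^\infty(B)$,
\[\int wAZ\phi\,dx=\int wZA\phi\,dx=-\int G(Zg)A\phi\,dx=-\int(Zg)\phi\,dx=\int gZ\phi\,dx.\]
Thus the distribution $Aw-g$ in $B$ is annihilated by $Z$. Being $K$-invariant, it is also annihilated by the rotation fields and by the $K$-conjugates of $Z$. These fields span every tangent space, so $Aw-g$ is a constant, which we denote by $-b$. By the uniqueness in Lemma~\ref{le1},
\[Gg=w+b\tau.\]
Applying $Z$ and using the symmetry of $G$ gives (\ref{inter}).

Since $\int_0^sh(r)^{d-1}dr\leq Ch(s)^{d-1}$ for $s\leq R$, we have $\int|w|dx\leq C\int|Zw|dx$. Also $|Gg|\leq\|g\|\tau$. Hence
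\begin{equation}
|b|+N(Gg)\leq C\Bigl(\|g\|+\int|G(Zg)|\,dx\Bigr). \label{bbound}
\end{equation}
By Lemma~\ref{le1}, for any $\eps'>0$ the set $\{G\eta:\|\eta\|\leq 1\}$ has a finite $\eps'$-net $\phi_1,\ldots,\phi_p$ in $C_c^\infty(B)$. Therefore
\[\int|G(Zg)|\,dx=\sup_{\|\eta\|\leq 1}\int_B(Zg)G\eta\,dx\leq\eps'N(g)+\max_i\Bigl|\int gZ\phi_i\,dx\Bigr|.\]
With (\ref{bbound}), this proves (\ref{ly}) for smooth $g$.

For general $g$ with $N(g)<\infty$, take smooth $g_n$ as above. Then $Gg_n\to Gg$ uniformly, and (\ref{ly}) follows by lower semicontinuity. By (\ref{bbound}) the numbers $b_n$ are bounded, so we may assume that they converge. The measures $Zg_n$ and $ZGg_n$ have bounded variations, so they converge to $Zg$ and $ZGg$ on $C_0(B)$. Since $G\eta\in C_0(B)$, we obtain (\ref{inter}) for $\eta\in C_0(B)$. Both sides are finite measures in $\eta$, so the identity extends to bounded Borel functions. \epf

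Under (\ref{hyp}), $G$ need not gain any positive order of smoothness, so the usual bootstrap is unavailable. We use instead the estimate (\ref{ly}), which is of Doeblin--Fortet type, together with Peetre's interpolation functional.

\begin{lemm} \label{le3}
If $\Phi\in C^1(\bR)$ and $u\in\cR$ satisfy $u=G\Phi(u)$, then $N(u)<\infty$.
\end{lemm}

\pf Let $\Lambda\geq 1$ be a Lipschitz constant of $\Phi$ on $[-\|u\|,\|u\|]$, and let $\eps=1/(2\Lambda)$. The image under $G$ of the unit ball of $\cR$ has a finite $\eps$-net of smooth radial functions. So there is $C$ such that to each $g_0\in\cR$ there corresponds $g_1\in\cR$ with
\[\|Gg_0-g_1\|\leq\eps\|g_0\|,\qquad N(g_1)\leq C\|g_0\|.\]
For $t>0$, put
\[I(t)=\inf\{\|u-g\|+tN(g):\ g\in\cR\}\leq\|u\|.\]
By truncation, we may restrict the infimum to those $g$ with $\|g\|\leq\|u\|$ and $N(g)<\infty$. For such a $g$, take $g_0=\Phi(u)-\Phi(g)$ and set $\tilde g=G\Phi(g)+g_1$. Then $u-\tilde g=Gg_0-g_1$ and $N(\Phi(g))\leq\Lambda N(g)$. By (\ref{ly}),
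\[\|u-\tilde g\|\leq\tfrac12\|u-g\|,\qquad N(\tilde g)\leq\tfrac12N(g)+C',\]
where $C'$ does not depend on $g$. Hence $I(t)\leq\frac12I(t)+C't$, that is, $I(t)\leq 2C't$. Letting $t\to 0$, we see that $u$ is a uniform limit of functions $g$ with $N(g)\leq 3C'$. Thus $N(u)\leq 3C'$. \epf

\section{Morse index and second eigenfunctions} \label{morse}

Let $f\in C^1(\bR)$. A solution of
\begin{equation}
-Lu=f(u)\ \ \mbox{in }B,\qquad u=0\ \ \mbox{off }B \label{eq}
\end{equation}
is a bounded function $u\in\cF$ with $\cE(u,v)=\int_Bf(u)v\,dx$ for all $v\in\cF$. For any $k>0$ this means that $u=G(f(u)+ku)$, so we may take $u\in C_0(B)$. The Morse index of $u$ is the number of negative eigenvalues, counted with multiplicity, of the form
\[Q(v)=\cE(v,v)-\int_Bf'(u)v^2dx,\qquad v\in\cF.\]

\begin{theo} \label{th2}
Assume (\ref{hyp}), and let $u$ be a radial solution of (\ref{eq}). If $Q(v)\geq 0$ for all odd $v\in\cF$, then either $u=0$ or $u$ is strictly monotone in $r\in[0,R]$. Every radial solution that changes sign has Morse index at least $d+1$.
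\end{theo}

\pf Choose $k>0$ so that $W=f'(u)+k\geq 1$, and put $\Phi(t)=f(t)+kt$. By Lemma~\ref{le3}, $m=-Zu$ is a finite measure. By the chain rule for continuous functions of bounded variation, $Z\Phi(u)=W\,Zu$. Put $n=-Z\tau$ and $T\eta=W\,G\eta$. Theorem~\ref{th1} with $g=\Phi(u)$ gives
\begin{equation}
m(\eta-T\eta)=b\,n(\eta) \label{key}
\end{equation}
for all bounded Borel $\eta$.

The measures $m$ and $n$ are odd. We identify odd functions and odd measures with their restrictions to $B_+$. Then $n$ is a nonzero positive measure, because $\tau$ is nonincreasing and $\tau(0)>\tau(R)$. The operator $T$ is compact on $C_0(B_+)$, and it has the positivity property (\ref{pos}).

If $\eta\geq 0$ is continuous, nonzero and of compact support in $B_+$, then $T\eta\geq c\eta$ for some $c>0$. So the spectral radius $s$ of $T$ is positive. By the Krein--Rutman theorem \cite[Theorem 19.2]{deim}, there is a nonzero $\eta_*\geq 0$ with $T\eta_*=s\eta_*$. By (\ref{pos}), $\eta_*>0$ on $B_+$. The odd function $v=G\eta_*\in\cF$ satisfies
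\[\cE(v,v)+k\int v^2dx=\int\eta_*v\,dx=\frac1s\int Wv^2dx.\]
Hence $Q(v)=(s^{-1}-1)\int Wv^2dx$, and the assumption on $Q$ gives $s\leq 1$.

Suppose that $s<1$. Then (\ref{key}) gives
\[m(\eta)=b\sum_{i\geq 0}n(T^i\eta),\qquad\eta\in C_0(B_+).\]
For nonzero $\eta\geq 0$ the sum is strictly positive, by (\ref{pos}). So either $m=0$, or $m/b$ is a positive measure that charges every nonempty open subset of $B_+$.

Suppose that $s=1$. Taking $\eta=\eta_*$ in (\ref{key}) gives $b=0$. Thus $m=T^*m$, and hence $|m|\leq T^*|m|$. These two measures have the same integral against the strictly positive function $\eta_*$, so they are equal. It follows that $m^\pm=T^*m^\pm$. If $m^+\neq 0$, then by (\ref{pos}),
\[m^+(S)=m^+(T1_S)>0\]
for every Borel set $S\subset B_+$ of positive volume. The same holds for $m^-$. Since $m^+$ and $m^-$ are mutually singular, one of them vanishes. So again either $m=0$, or one of $\pm m$ is positive and charges every nonempty open subset of $B_+$.

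Recall that $m=-\theta_1h^{d-1}du(r)\,d\theta$ and $u(R)=0$. In both cases, therefore, $u=0$ or $u$ is strictly monotone.

Now let $u$ change sign. It is not monotone, so $Q(v)<0$ for some odd $v$. The span of the eigenfunctions of $Q$ with negative eigenvalues is then a $K$-invariant space that contains a nonradial function. It must contain $g(r)Y(\theta)$ for some $g\neq 0$ and all spherical harmonics $Y$ of some degree $\ell\geq 1$. These functions form a space of dimension at least $d$.

Since $Q(|v|)\leq Q(v)$ for every $v\in\cF$, the lowest eigenvalue of $Q$ has a nonnegative eigenfunction. Its average over $K$ is a nonzero radial eigenfunction with a negative eigenvalue. This supplies one more dimension. \epf

In particular, a sign changing solution of Morse index at most $2$ is never radial.

Let $\lambda_1\leq\lambda_2\leq\cdots$ be the eigenvalues of $\cE$ in $L^2(B)$, repeated according to multiplicity. A function $v$ is called antisymmetric if $v(r,-\theta)=-v(r,\theta)$.

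\begin{theo} \label{th3}
Under (\ref{hyp}), we have $\lambda_1<\lambda_2=\cdots=\lambda_{d+1}<\lambda_{d+2}$. The eigenspace of $\lambda_2$ is spanned by $g(r)\theta_1,\ldots,g(r)\theta_d$, where $g>0$ on $(0,R)$. In particular, every second eigenfunction is antisymmetric.
\end{theo}

\pf Let $\lambda_*$ be the lowest eigenvalue that has an odd eigenfunction $v$. Then $v$ maximizes the Rayleigh quotient of $G$ among odd functions. Let $\tilde v$ be the odd function equal to $|v|$ on $B_+$. Since $G\tilde v\geq|Gv|$ on $B_+$, the function $\tilde v$ is also a maximizer. So each of $\tilde v\pm v$ is either zero or an eigenfunction, and it is nonnegative on $B_+$. By (\ref{pos}), each is zero or strictly positive on $B_+$. Their product vanishes, so $v$ has a strict sign on $B_+$.

Two such functions cannot be orthogonal, so $v$ is unique up to a factor. Take $v>0$ on $B_+$. The projection $\Pi v$ in (\ref{Pi}) is then a nonzero odd eigenfunction for $\lambda_*$. Hence $v=g(r)\theta_1$ with $g>0$ on $(0,R)$.

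Every eigenspace is a sum of spaces $\{\tilde g(r)Y(\theta)\}$, in each of which $Y$ ranges over the spherical harmonics of one degree $\ell$. When $\ell\geq 1$, some of these $Y$ are odd. So the eigenvalue is at least $\lambda_*$, with equality only if $\ell=1$ and $\tilde g$ is a multiple of $g$.

A radial eigenfunction with eigenvalue $\lambda\leq\lambda_*$ solves (\ref{eq}) with $f(t)=\lambda t$, and its form $Q$ is nonnegative on odd functions. By Theorem~\ref{th2}, it has a strict sign in $B$. By orthogonality, there is at most one such eigenfunction up to a factor.

It remains to show that $\lambda_1<\lambda_*$. Otherwise $|v|$ would be a first eigenfunction, so that $|v|=(k+\lambda_*)G|v|$. At $o$ the left side vanishes. The right side is positive there, because $|v|>0$ almost everywhere in $B$. \epf

\noindent{\bf Example 3:} \ Theorem~\ref{th3} fails without the monotonicity of $j$. Let $B$ be the unit ball of $\bR^d$, let $a>0$, and let $j(r)=(r^4+cr^2)1_{\{r<2\}}$, of total mass $M$. For $v\in\cF$,
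\[\cE(v,v)=a\int|\nabla v|^2dx+M\int v^2dx-S(v),\]
where $S(v)=\int\!\!\int v(x)v(y)(|x-y|^4+c|x-y|^2)\,dx\,dy$. If $v$ is antisymmetric, then with $\alpha=\int xv\,dx$ and $\beta=\int|x|^2xv\,dx$,
\[S(v)=-8\alpha\cdot\beta-2c|\alpha|^2\leq\frac{8|\beta|^2}{c}\leq\frac{8|B|}{c}\int v^2dx.\]
Next, fix a nonzero radial $\chi\geq 0$ in $C_c^\infty(B)$, and let $v=\chi Y$, where $Y$ ranges over the homogeneous harmonic quadratics. On this space, whose dimension is at least $2$,
\[S(v)=4\sum_{i,l}\Bigl(\int x_ix_lv\,dx\Bigr)^2\geq p\int v^2dx,\]
with $p>0$ independent of $a$ and $c$. Take $c>16|B|/p$ and $a$ small. Then $\lambda_2\leq M-3p/4$, while every antisymmetric eigenfunction has eigenvalue at least $M-p/2$. So every second eigenfunction satisfies $v(-x)=v(x)$.

\section{Monotone functions of the Laplacian} \label{symbol}

We now drop (\ref{L}) and (\ref{hyp}). Let $\psi:[0,\infty)\to[0,\infty)$ be a nondecreasing function of at most polynomial growth that does not attain its supremum. For $v\in L^2(X)$, let $\mu_v$ be its spectral measure for $-\Delta$. The Dirichlet problem for $\psi(-\Delta)$ in $B$ is given by the form
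\[\cE_\psi(v)=\int\psi(z)\,\mu_v(dz)\]
on the functions that vanish off $B$ and make this integral finite. If $\psi$ is unbounded, Rellich's theorem shows that the associated operator has compact resolvent. If $\psi$ is bounded, the operator is $\sup\psi$ minus a compact, strictly positive operator. In both cases its eigenvalues are given by the min-max principle.

Fix a normalized spherical harmonic $Y$ of degree $\ell$. The functions $g(r)Y(\theta)$ form a reducing subspace, which we identify with $L^2(h^{d-1}dr)$ and call the sector $\ell$. Let $\lambda_{\ell,1}\leq\lambda_{\ell,2}\leq\cdots$ be the eigenvalues of $\cE_\psi$ in this sector.

In the sector $\ell$, the operator $-\Delta$ acts as the Friedrichs extension $A_\ell$ of
\[-\frac{d^2}{dr^2}-(d-1)\frac{h'}{h}\frac{d}{dr}+\frac{\ell(\ell+d-2)}{h^2},\]
taken on smooth functions with compact support away from the poles. Let $D$ be the closure of $h^\ell\frac{d}{dr}h^{-\ell}$ on the same functions. Its adjoint is $D^*=-h^{-(\ell+d-1)}\frac{d}{dr}h^{\ell+d-1}$ on the maximal domain. From $(h'/h)'=-h^{-2}$ and $(h'/h)^2=h^{-2}-\kappa$, we get the classical factorization \cite{ih}
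\[D^*D=A_\ell-z_\ell,\qquad DD^*=A_{\ell+1}-z_\ell,\qquad z_\ell=\kappa\ell(\ell+d-1).\]
The first identity holds for the self-adjoint operators by the definition of the Friedrichs extension. The second holds because $A_{\ell+1}$ is in the limit point case at both ends. By the polar decomposition of $D$,
\begin{equation}
\mu_{\tilde u}(dz)=(z-z_\ell)\,\mu_u(dz) \label{spec}
\end{equation}
in each of the following two cases: $u$ is in the sector $\ell$ and $\tilde u=Du$, or $u$ is in the sector $\ell+1$ and $\tilde u=D^*u$. All these measures are carried by $[z_\ell,\infty)$.

The proof below uses only that $\psi-\lambda$ changes sign once. The same feature underlies Trench's interlacing theorem for symmetric Toeplitz matrices \cite{trench}.

\begin{theo} \label{th4}
For all $\ell\geq 0$ and $n\geq 1$,
\[\lambda_{\ell,n}<\lambda_{\ell+1,n}<\lambda_{\ell,n+1}.\]
In particular, the eigenvalues in each sector are simple. The first eigenvalue of $\cE_\psi$ is simple with a radial eigenfunction. The second has multiplicity exactly $d$, and all its eigenfunctions are antisymmetric.
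\end{theo}

\pf Let $\lambda$ be an eigenvalue in the sector $\ell$ or $\ell+1$, and put
\[q(v)=\int(\psi-\lambda)\,d\mu_v,\qquad z_*=\sup\{z\geq 0:\ \psi(z)\leq\lambda\}.\]
Since $\lambda<\sup\psi$, we have $z_*<\infty$. Since $q$ vanishes on an eigenfunction, we have $z_*\geq z_\ell$. The product $(\psi(z)-\lambda)(z-z_*)$ is nonnegative, and it is strictly positive for $z>z_*$.

Let $u$ and $\tilde u$ be as in (\ref{spec}). Assume that both vanish for $r>R$, that $u\neq 0$, and that $\cE_\psi(\tilde u)<\infty$. Then $\cE_\psi(u)<\infty$ by (\ref{spec}). The support of $\mu_u$ is unbounded. Otherwise $\cosh(t\sqrt{-\Delta})(uY)$ would be harmonic on $X\times\bR$, so $uY$ would be real analytic, although it vanishes on an open set. Therefore
\[q(\tilde u)-(z_*-z_\ell)q(u)=\int(\psi(z)-\lambda)(z-z_*)\,\mu_u(dz)>0.\]
It follows that
\begin{equation}
q(\tilde u)\leq 0\quad\Longrightarrow\quad q(u)<0. \label{imp}
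\end{equation}

We claim that $D$ maps the functions in its domain that vanish for $r>R$ bijectively onto $L^2((0,R),h^{d-1}dr)$. By Rellich's theorem, the $L^2$ norm of $Du$ attains its minimum over such functions $u$ of unit norm. The minimum is positive, because $Du=0$ forces $u$ to be a multiple of $h^\ell$. So the map is injective and has closed range. The range contains every $v\in C_c^\infty(0,R)$, which is the image of $-h^\ell\int_r^Rvh^{-\ell}ds$. This proves the claim.

Take $\lambda=\lambda_{\ell+1,n}$. Then $q\leq 0$ on the span of the first $n$ eigenfunctions in the sector $\ell+1$. By the claim and (\ref{imp}), $q$ is negative definite on an $n$-dimensional subspace of the form domain in the sector $\ell$. Thus $\lambda_{\ell,n}<\lambda_{\ell+1,n}$.

Now take $\lambda=\lambda_{\ell,n+1}$. In the span of the first $n+1$ eigenfunctions in the sector $\ell$, the functions $\tilde u$ with $\int_0^R\tilde uh^{\ell+d-1}dr=0$ form a subspace of dimension at least $n$. On this subspace $q\leq 0$. For such a $\tilde u$, put
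\[u(r)=-h(r)^{-(\ell+d-1)}\int_0^r\tilde u(s)h(s)^{\ell+d-1}ds.\]
Then $u$ vanishes for $r\geq R$. By the Schwarz inequality $|u(r)|\leq Cr^{1-d/2}$, so $u\in L^2(h^{d-1}dr)$. Moreover $D^*u=\tilde u$. By (\ref{imp}), $q$ is negative definite on a subspace of dimension at least $n$ of the form domain in the sector $\ell+1$. Thus $\lambda_{\ell+1,n}<\lambda_{\ell,n+1}$.

These inequalities show that $\lambda_{0,1}<\lambda_{1,1}$, and that every other $\lambda_{\ell,n}$ exceeds $\lambda_{1,1}$. The remaining assertions follow. \epf

\noindent{\bf Example 4:} \ Every nonconstant Bernstein function is strictly increasing and has at most linear growth. So Theorem~\ref{th4} applies to all subordinate Brownian motions in $X$, including the compound Poisson ones. In $\bR^d$ with $d\geq 2$, this extends \cite[Corollary 1.4]{kw} beyond complete Bernstein functions and removes the exception made there. The theorem also applies to $\psi(z)=z^s$ for every $s>0$, and in particular to the clamped plate in a spherical cap or a hyperbolic ball.

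\end{document}
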